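\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ch}{\overline{\mathfrak{a}^{+}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Short proofs of heat asymptotics on symmetric spaces]
{Short proofs of the long-time asymptotics\\ for the heat equation on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anker, Papageorgiou and Zhang showed that, on a symmetric space $G/K$ of noncompact type, a solution of the heat equation with integrable bi-$K$-invariant data approaches its mass times the heat kernel in $L^1$, and that the invariance cannot be dropped. We deduce the convergence in a few lines from the commutativity of convolution and the law of large numbers, and the counterexample from a conservation law. Neither step needs an estimate of the heat kernel. For compactly supported data the method gives the optimal rate $t^{-1/2}$. We also give a short proof of their second theorem, on the distinguished Laplacian, based on a convexity property of the ground spherical function.
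\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Euclidean space, heat flow eventually forgets everything about an integrable initial datum except its mass. The precise statement is an analytic form of the central limit theorem; see the survey \cite{Vaz18}.

\begin{theorem}\label{thm:eucl}
Let $G_t$ be the heat kernel of $\mathbb{R}^n$ and let $u_0\in L^1(\mathbb{R}^n)$ have integral $M$. As $t\to\infty$, the difference $u_0*G_t-MG_t$ is $\mathrm{o}(1)$ in $L^1$ and $\mathrm{o}(t^{-n/2})$ in $L^\infty$.
\end{theorem}

V\'azquez \cite{Vaz22} found that the $L^1$ statement survives on real hyperbolic spaces for radial data, and that it can fail on $\mathbb{H}^3(\mathbb{R})$ for other data. Anker, Papageorgiou and Zhang extended both facts to every Riemannian symmetric space $\X=G/K$ of noncompact type. Write $\Delta$ for the Laplace--Beltrami operator of $\X$, $h_t$ for its heat kernel, and $u(t)=u_0*h_t$ for the solution of
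\[
\partial_t u=\Delta u,\qquad u(0)=u_0 .
\]
Our first aim is a short proof of their main result \cite[Theorem 1.2]{APZ23}.

\begin{theorem}\label{thm:main}
If $u_0\in L^1(\X)$ is bi-$K$-invariant and $M=\int_\X u_0$, then
\begin{equation}\label{eq:conv}
\|u(t)-Mh_t\|_{L^1(\X)}\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
On every $\X$ there are data $u_0\in\mathcal{C}_c(\X)$, not bi-$K$-invariant, for which \eqref{eq:conv} is false.
\end{theorem}

Two proofs are given in \cite{APZ23}. Both use sharp heat kernel bounds to locate a region that carries most of the heat. In that region, one proof shifts a contour in the Harish-Chandra expansion, and the other applies the heat kernel asymptotics of Anker and Ji \cite{AnJi99}. These methods were carried over to $L^p$ in \cite{NRS24} and \cite{Pap24} respectively. On real hyperbolic spaces there is also an entropy proof \cite{CGM26}.

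Our proof of \eqref{eq:conv} uses only that the $h_t$ are a semigroup of positive probability densities in the commutative algebra $L^1(K\backslash G/K)$. If $f$ has integral zero, commutativity lets us put $f$ in any of the $m$ positions of the product $f*h*\cdots*h$. Averaging over the positions produces the empirical mean of $m$ independent centered random variables, which tends to zero.

\begin{remark}\label{rem:rate}
If $u_0$ is moreover compactly supported, the same proof gives
\begin{equation}\label{eq:rate}
\|u(t)-Mh_t\|_{L^1(\X)}\lesssim t^{-1/2}\qquad\forall\,t\ge1 ,
\end{equation}
and this rate is optimal (Remark \ref{rem:sharp}). The rate in \cite[Remark 1.4]{APZ23} is $t^{-1/2+\varepsilon}$. On real hyperbolic spaces, $t^{-1/2}$ was obtained in \cite{CGM26}.
\end{remark}

\begin{remark}
The tool comes from random walks on abelian groups. There, the convergence is a theorem of Foguel \cite{Fog75}, related to that of Choquet and Deny \cite{ChDe60}. The idea of permuting the steps of the walk goes back to Hewitt and Savage \cite{HeSa55}, and the abelian case of inequality \eqref{eq:chi} below is contained in a lemma of Roos \cite[Lemma 4.2]{Roo10}. On $G/K$, Furstenberg \cite{Fur63} used commutativity to show that bounded $K$-invariant harmonic functions are constant; see \cite{WeYa26} for general Gelfand pairs. One could also reach \eqref{eq:conv} by combining that theorem with the zero--two law \cite{Der76}. Our point is that a single averaging step is enough.
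\end{remark}

The second theorem of \cite{APZ23} concerns the solvable group $S=N\exp\fa$, which is identified with $\X$ by the Iwasawa decomposition. Let $\wt\delta$ be its modular function, $\varphi_0$ the ground spherical function, $\ell$ the rank, $q=|\Sigma_r^+|$ the number of positive indivisible roots, and $\rho$ the half sum of the positive roots (see Section \ref{sec:prelim}). The distinguished Laplacian and its heat kernel are
\[
\wt\Delta=\wt\delta^{1/2}\circ(\Delta+|\rho|^2)\circ\wt\delta^{-1/2},
\qquad \wt h_t=\wt\delta^{1/2}e^{|\rho|^2t}h_t .
\]
The solution of $\partial_t\wt v=\wt\Delta\wt v$ with datum $\wt v_0$ is $\wt v(t)=\wt v_0*\wt h_t$. Its mass function is $\wt M=(\wt v_0*\wt\varphi_0)/\wt\varphi_0$, where $\wt\varphi_0=\wt\delta^{1/2}\varphi_0$. Convolution on $S$ refers to left Haar measure, and $L^p(S)$ to right Haar measure. We prove \cite[Theorem 1.6]{APZ23} in the following quantitative form.

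\begin{theorem}\label{thm:dist}
Let $\wt v_0\in\mathcal{C}_c(S)$ and $0<\varepsilon<\frac12$. For $1\le p\le\infty$, with dual exponent $p'$,
\[
t^{\frac{\ell+q}{2p'}}\,\|\wt v(t)-\wt M\,\wt h_t\|_{L^p(S)}\lesssim t^{-\frac12+\varepsilon}\qquad\forall\,t\ge1 .
\]
In particular, the left-hand side tends to $0$ for $p=1$ and for $p=\infty$.
\end{theorem}

\begin{remark}
Here again we need no critical region, no series expansion and none of the sharp heat kernel estimates. They are replaced by the observation that $e^{\ip{\rho}{H}}\varphi_0(\exp H)$ is increasing and convex in the directions of the Weyl chamber. Since this function grows like a polynomial of degree at most $q$, its gradient grows at most like one of degree $q-1$. Related bounds on the derivatives of $\varphi_0$ appear in \cite{ABJ02}.
\end{remark}

Section \ref{sec:prelim} lists the classical facts that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:LB} and Theorem \ref{thm:dist} in Section \ref{sec:dist}; the two proofs are independent. We write $a\lesssim b$ when $a\le Cb$ for a constant $C$ that does not depend on the running variables.

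\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{Hel00}, and our notation is that of \cite{APZ23}. Apart from the definitions, the proof of Theorem \ref{thm:main} needs only \eqref{eq:cocycle}, \eqref{eq:gelfand}, \eqref{eq:poisson} and \eqref{eq:heat}.

\subsection{Symmetric spaces of noncompact type}
Let $G$ be a connected noncompact semisimple Lie group with finite center and $K$ a maximal compact subgroup, with Haar measure $\mathrm{d}k$ of mass one. Functions on $\X=G/K$ are viewed as right-$K$-invariant functions on $G$, and $(f_1*f_2)(x)=\int_Gf_1(y)f_2(y^{-1}x)\dd y$. Fix a Cartan subspace $\fa$, of dimension $\ell$, and a positive chamber $\fa^+$. Let $W$ be the Weyl group, $\rho\in\fa^+$ the half sum of the positive roots counted with multiplicities, and $q\ge1$ the number of positive indivisible roots. Put $n=\dim\X$ and $\nu=\ell+2q$.

The Iwasawa and Cartan decompositions of $x\in G$ are written
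\[
x\in N\exp(A(x))\,\kappa(x),\qquad x\in K\exp(x^+)K,
\]
with $A(x)\in\fa$, $\kappa(x)\in K$ and $x^+\in\ch$. The distance from $xK$ to the origin is $|x|=|x^+|$. Since $\exp\fa$ normalizes $N$,
\begin{equation}\label{eq:cocycle}
A(xy)=A(x)+A(\kappa(x)y).
\end{equation}
By a theorem of Gelfand \cite[Theorem IV.3.1]{Hel00},
\begin{equation}\label{eq:gelfand}
f_1*f_2=f_2*f_1\qquad\forall\,f_1,f_2\in L^1(K\backslash G/K).
\end{equation}

Kostant's theorem \cite[Theorem IV.10.5]{Hel00} places $A(x)$ in the convex hull of $W.x^+$. Also $(x^{-1})^+=-w_0.x^+$ and $\rho=-w_0.\rho$, where $w_0$ is the longest element of $W$. Hence
\begin{equation}\label{eq:kostant}
|\ip{\rho}{A(x)}|\le\ip{\rho}{x^+}=\ip{\rho}{(x^{-1})^+}.
\end{equation}
The map $xK\mapsto x^+$ is $1$-Lipschitz \cite[Lemma 2.1.2]{AnJi99}. Applying this to $x^{-1}y$ and $x^{-1}$ gives
\begin{equation}\label{eq:lip}
|(y^{-1}x)^+-x^+|\le|y| .
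\end{equation}
Finally, for bi-$K$-invariant $F\ge0$, integration in polar coordinates \cite[Theorem I.5.8]{Hel00} gives
\begin{equation}\label{eq:polar}
\int_GF(x)\dd x\lesssim\int_{\fa^+}F(\exp H)\,e^{2\ip{\rho}{H}}\dd H .
\end{equation}

\subsection{Spherical functions}
For $\lambda\in\fa_{\mathbb{C}}$, the function $\varphi_\lambda(x)=\int_Ke^{\ip{\rho+i\lambda}{A(kx)}}\dd k$ is smooth and bi-$K$-invariant, and $|\varphi_\lambda|\le\varphi_0$ when $\lambda\in\fa$. By \cite[Lemma IV.4.4]{Hel00},
\begin{equation}\label{eq:product}
\varphi_\lambda(y^{-1}x)=\int_Ke^{\ip{\rho+i\lambda}{A(kx)}}\,e^{\ip{\rho-i\lambda}{A(ky)}}\dd k .
\end{equation}
As $\varphi_{i\rho}\equiv1$, the case $\lambda=i\rho$ shows that the Poisson kernel $P(y)=e^{2\ip{\rho}{A(y)}}$ satisfies
\begin{equation}\label{eq:poisson}
\int_KP(ky)\dd k=1\qquad\forall\,y\in G .
\end{equation}
We use Harish-Chandra's upper bound for $\varphi_0$, with the exponent $q$ (see \cite{Ank87}):
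\begin{equation}\label{eq:HC}
\varphi_0(\exp H)\lesssim(1+|H|)^q\,e^{-\ip{\rho}{H}}\qquad\forall\,H\in\ch .
\end{equation}
By the Gindikin--Karpelevi\v{c} formula \cite[Theorem IV.6.14]{Hel00}, the Plancherel density satisfies $|\mathbf{c}(\lambda)|^{-2}\lesssim|\lambda|^{2q}(1+|\lambda|)^n$ on $\fa$. After rescaling, we get
\begin{equation}\label{eq:planch}
\int_\fa|\lambda|^j\,e^{-t|\lambda|^2}\,|\mathbf{c}(\lambda)|^{-2}\dd\lambda\lesssim t^{-\frac{\nu+j}{2}}\qquad\forall\,t\ge1,\ j=0,1 .
\end{equation}

\subsection{The heat kernel}
The heat kernel is bi-$K$-invariant, and
\begin{equation}\label{eq:heat}
h_t(x)=h_t(x^{-1})>0,\qquad\int_Gh_t=1,\qquad h_s*h_t=h_{s+t}.
\end{equation}
Put $p_t=e^{|\rho|^2t}h_t$. Its spherical transform is $\int_Gp_t\,\varphi_{-\lambda}=e^{-t|\lambda|^2}$ for $\lambda\in\fa$, and the inversion formula reads
\begin{equation}\label{eq:inv}
p_t(x)=C_0\int_\fa e^{-t|\lambda|^2}\,\varphi_\lambda(x)\,|\mathbf{c}(\lambda)|^{-2}\dd\lambda .
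\end{equation}
The value of the transform says that the image under $A$ of the measure $p_t(x)e^{\ip{\rho}{A(x)}}\dd x$ has Fourier transform $e^{-t|\lambda|^2}$. This image is therefore Gaussian, so that
\begin{equation}\label{eq:gauss}
\int_Gp_t(x)\,e^{\ip{\rho+\eta}{A(x)}}\dd x=e^{t\ip{\eta}{\eta}}\qquad\forall\,\eta\in\fa_{\mathbb{C}} .
\end{equation}

On a complete manifold with Ricci curvature bounded below, the Li--Yau Harnack inequality \cite[Theorem 2.2]{LiYa86} gives $U(t,z)\le C_R\,U(t+1,z')$ for positive solutions $U$ of the heat equation, whenever $t\ge1$ and $z,z'$ are at distance at most $R$. In particular,
\begin{equation}\label{eq:harnack}
h_t(x)\le C_R\,h_{t+1}(xy)\qquad\forall\,t\ge1,\ x\in G,\ |y|\le R .
\end{equation}

\section{Long-time convergence for the Laplace--Beltrami operator}\label{sec:LB}

This section proves the two assertions of Theorem \ref{thm:main} in turn.

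\subsection{Heat asymptotics for bi-\texorpdfstring{$K$}{K}-invariant data}

\begin{lemma}\label{lem:lln}
Let $h>0$ be a probability density on $G$. Let $f\in L^1(G)$ satisfy $\int_Gf=0$ and $f*h=h*f$. Then $\|f*h^{*(m-1)}\|_{L^1}\to0$ as $m\to\infty$, and
\begin{equation}\label{eq:chi}
\|f*h^{*(m-1)}\|_{L^1}\le\frac1{\sqrt m}\Big(\int_G\frac{|f|^2}{h}\Big)^{1/2}\qquad\forall\,m\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=f/h$. Since $f$ commutes with $h$,
\[
f*h^{*(m-1)}=\frac1m\sum_{j=1}^m h^{*(j-1)}*f*h^{*(m-j)} .
\]
By the definition of convolution, the right-hand side is the density of the image of the measure
\[
\frac{\phi(x_1)+\dots+\phi(x_m)}{m}\;h(x_1)\cdots h(x_m)\dd x_1\cdots\mathrm{d}x_m
\]
under the map $(x_1,\dots,x_m)\mapsto x_1\cdots x_m$. Taking an image does not increase total variation. So, if $X_1,X_2,\dots$ are independent with density $h$,
\begin{equation}\label{eq:key}
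\|f*h^{*(m-1)}\|_{L^1}\le\mathbb{E}\,\Big|\frac{\phi(X_1)+\dots+\phi(X_m)}{m}\Big| .
\end{equation}
The variables $\phi(X_j)$ are independent and integrable, with mean $\int_Gf=0$. If they are square integrable, they are orthogonal, and the Cauchy--Schwarz inequality gives \eqref{eq:chi}. In general, approximate $\phi$ within $\varepsilon$ in $L^1(h\dd x)$ by a bounded function of mean zero. This changes the right-hand side of \eqref{eq:key} by at most $\varepsilon$, so its upper limit is at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:conv} and \eqref{eq:rate}]
Take $h=h_2$ and $f=u(1)-Mh_1$. The function $f$ is integrable, has integral zero, and commutes with $h$ by \eqref{eq:gelfand}. For $t\ge2m-1$, \eqref{eq:heat} gives
\[
\|u(t)-Mh_t\|_{L^1}\le\|u(2m-1)-Mh_{2m-1}\|_{L^1}=\|f*h^{*(m-1)}\|_{L^1},
\]
and Lemma \ref{lem:lln} yields \eqref{eq:conv}.

Suppose now that $u_0$ is supported in $\{|y|\le R\}$. For such $y$, \eqref{eq:harnack} gives $h_1(y^{-1}x)=h_1(x^{-1}y)\le C_Rh_2(x)$. Hence $|f|\le2C_R\|u_0\|_{L^1}h$, and \eqref{eq:chi} with $m=\lfloor(t+1)/2\rfloor$ yields \eqref{eq:rate}.
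\end{proof}

\begin{remark}
This proof of \eqref{eq:conv} works for any Gelfand pair and any convolution semigroup of positive bi-$K$-invariant probability densities. It covers fractional heat kernels on $\X$, and also the $L^1$ part of Theorem \ref{thm:eucl}.
\end{remark}

\begin{remark}
The bounds of \cite[Remark 1.5]{APZ23} follow as well. By \eqref{eq:inv} and \eqref{eq:planch}, $\|h_t\|_{L^\infty}\lesssim t^{-\nu/2}e^{-|\rho|^2t}$ for $t\ge1$. The same bound then holds for $u(t)-Mh_t$, and one interpolates with \eqref{eq:conv}.
\end{remark}

\subsection{Counterexample without bi-\texorpdfstring{$K$}{K}-invariance}
The obstruction is that heat flow preserves integrals against the Poisson kernel.

\begin{proposition}\label{prop:lower}
For every $u_0\in L^1(\X)$ with integral $M$, and every $t>0$,
\begin{equation}\label{eq:lower}
\|u(t)-Mh_t\|_{L^1}\ge\int_K\Big|\int_Gu_0(y)\,\{P(ky)-1\}\dd y\Big|\dd k .
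\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:cocycle}, the left-$K$-invariance of $h_t$ and \eqref{eq:poisson},
\begin{equation}\label{eq:conserved}
\int_Gh_t(y^{-1}x)\,P(kx)\dd x=P(ky)\int_Gh_t(z)\,P(\kappa(ky)z)\dd z=P(ky).
\end{equation}
By \eqref{eq:poisson} again, $\int_G|u_0(y)|P(ky)\dd y$ is finite for almost every $k$. For these $k$, Fubini's theorem and $P(k)=1$ give
\[
\int_G\{u(t,x)-Mh_t(x)\}\,P(kx)\dd x=\int_Gu_0(y)\,\{P(ky)-1\}\dd y .
\]
Take absolute values, integrate over $K$, and apply \eqref{eq:poisson} to the left-hand side.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The open set $\{P>1\}\subset\X$ contains $(\exp\rho)K$. Let $u_0\in\mathcal{C}_c(\X)$ be nonnegative, nonzero and supported in this set. The inner integral in \eqref{eq:lower} is continuous in $k$ and positive at $k=e$. So the right-hand side of \eqref{eq:lower} is a positive number independent of $t$, and \eqref{eq:conv} fails.
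\end{proof}

\begin{remark}
For compactly supported data, the right-hand side of \eqref{eq:lower} appears in \cite[Remark 3.10]{APZ23} as a limit, computed from heat kernel asymptotics. The last step of our proof is the standard $L^1$ bound for the Helgason--Fourier transform, which is also used in \cite{NRS24}. The Dirac mass at $yK\neq eK$, which is the example of \cite{APZ23}, is covered too. Indeed \eqref{eq:conserved} gives $\|h_t(y^{-1}\cdot)-h_t\|_{L^1}\ge\int_K|P(ky)-1|\dd k$, and $P(ky)=e^{2\ip{\rho}{y^+}}>1$ for some $k$.
\end{remark}

\begin{remark}\label{rem:sharp}
The rate \eqref{eq:rate} is attained by every nonzero, nonnegative, compactly supported $u_0\in L^1(K\backslash G/K)$. For $\lambda\in\fa$, repeat the computation \eqref{eq:conserved} with $e^{i\ip{\lambda}{A(x)}}$ in place of $P(kx)$, using \eqref{eq:gauss} with $\eta=i\lambda-\rho$. This gives
\[
\|u(t)-Mh_t\|_{L^1}\ge e^{-t|\lambda|^2}\,\Big|\int_Gu_0(y)\,\{e^{i\ip{\lambda}{A(y)}}-1\}\dd y\Big| .
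\]
With $\lambda=\rho/\sqrt t$, we get $\liminf\sqrt t\,\|u(t)-Mh_t\|_{L^1}\ge\frac12e^{-|\rho|^2}|\int_Gu_0\log P|$. The last integral is nonzero, because $\int_K\log P(ky)\dd k<0$ for $y\notin K$ by \eqref{eq:poisson} and the strict form of Jensen's inequality.
\end{remark}

\section{Long-time convergence for the distinguished Laplacian}\label{sec:dist}

Identify functions on $S$ with right-$K$-invariant functions on $G$. Then $\wt\delta(g)=e^{-2\ip{\rho}{A(g)}}$, and the left and right Haar measures of $S$ correspond to $\mathrm{d}g$ and $e^{2\ip{\rho}{A(g)}}\dd g$. Put $v_0=\wt\delta^{-1/2}\wt v_0$ and fix $R$ such that $v_0$ is supported in $\{|y|\le R\}$.

We start from the same identity as \cite[Section 4.2]{APZ23}. Since $\wt\delta$ is a character of $S$, we have $\wt v_0*(\wt\delta^{1/2}F)=\wt\delta^{1/2}(v_0*F)$ for continuous bi-$K$-invariant $F$. Taking $F=p_t$ and $F=\varphi_0$, we obtain
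\begin{equation}\label{eq:diff}
\wt v(t,g)-\wt M(g)\,\wt h_t(g)=e^{-\ip{\rho}{A(g)}}\int_Gv_0(y)\,D_t(g,y)\dd y,
\end{equation}
where
\[
D_t(g,y)=p_t(y^{-1}g)-\frac{\varphi_0(y^{-1}g)}{\varphi_0(g)}\,p_t(g).
\]
Theorem \ref{thm:dist} follows from one pointwise bound, valid on the whole group.

\begin{proposition}\label{prop:D}
For every $0<\varepsilon<\frac12$ there is $c>0$ such that
\[
|D_t(g,y)|\lesssim t^{-\frac{\ell+q+1}{2}+\varepsilon}\;e^{-\ip{\rho}{g^+}}\,e^{-c|g|/\sqrt t}
\qquad\forall\,t\ge1,\ g\in G,\ |y|\le R .
\]
\end{proposition}

\subsection{The pointwise estimate}
The first lemma below supplies the decay in $t$, and the second the decay in $g$.

\begin{lemma}\label{lem:grad}
Let $\Psi_\lambda(H)=e^{\ip{\rho}{H}}\varphi_\lambda(\exp H)$. Then
\[
|\nabla\Psi_\lambda(H)|\lesssim(1+|H|)^{q-1}+|\lambda|\,(1+|H|)^q\qquad\forall\,\lambda\in\fa,\ H\in\ch .
\]
\end{lemma}

\begin{proof}
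The chamber contains a basis of $\fa$, so it suffices to bound $\partial_\xi\Psi_\lambda$ for a fixed $\xi\in\ch$. By \eqref{eq:kostant},
\begin{equation}\label{eq:sign}
\ip{\rho}{s\xi+A(k\exp(\pm s\xi))}\ge0\qquad\forall\,k\in K,\ s\ge0 .
\end{equation}
Put $E(k,H)=e^{\ip{\rho}{H+A(k\exp H)}}$, so that $\Psi_0(H)=\int_KE(k,H)\dd k$. By \eqref{eq:cocycle} and \eqref{eq:sign} with the plus sign,
\begin{equation}\label{eq:mono}
E(k,H+s\xi)\ge E(k,H)\qquad\forall\,s\ge0 .
\end{equation}
Formula \eqref{eq:product}, with $x=\exp H$ and $y=\exp(-s\xi)$, reads
\[
\Psi_\lambda(H+s\xi)=\int_KE(k,H)\,e^{i\ip{\lambda}{A(k\exp H)}}\,e^{s\ip{\rho}{\xi}+\ip{\rho-i\lambda}{A(k\exp(-s\xi))}}\dd k .
\]
Differentiating at $s=0$, we get
\begin{equation}\label{eq:deriv}
\partial_\xi\Psi_\lambda(H)=\int_KE(k,H)\,e^{i\ip{\lambda}{A(k\exp H)}}\,\{b(k)-i\ip{\lambda}{B(k)}\}\dd k ,
\end{equation}
where $B(k)=\frac{\partial}{\partial s}\big|_{s=0}A(k\exp(-s\xi))$ and $b(k)=\ip{\rho}{\xi+B(k)}$. The function $B$ is continuous on $K$, hence bounded, and $b\ge0$ by \eqref{eq:sign} with the minus sign. Therefore
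\[
|\partial_\xi\Psi_\lambda(H)|\le\partial_\xi\Psi_0(H)+C|\lambda|\,\Psi_0(H),
\qquad
\partial_\xi\Psi_0(H)=\int_KE(k,H)\,b(k)\dd k .
\]
By \eqref{eq:HC}, $\Psi_0(H)\lesssim(1+|H|)^q$. By \eqref{eq:mono}, $\partial_\xi\Psi_0(H+s\xi)\ge\partial_\xi\Psi_0(H)$ for all $s\ge0$. Integrating this over $0\le s\le L$, with $L=1+|H|$, gives
\[
L\,\partial_\xi\Psi_0(H)\le\Psi_0(H+L\xi)\lesssim L^q .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
We have $p_t(x)\lesssim e^{-\ip{\rho}{x^+}}e^{-|x|/\sqrt t}$ for all $t\ge1$ and $x\in G$.
\end{lemma}

\begin{proof}
Let $a=\exp x^+$, and let $\eta\in\fa$ satisfy $|\eta|=t^{-1/2}$ and $\ip{\eta}{x^+}=|x|/\sqrt t$. For $|y|\le1$, we have $p_t(x)=p_t(a)\lesssim p_{t+1}(ay)$ by \eqref{eq:harnack}, and $A(ay)=x^++A(y)$ with $A(y)$ bounded. Integrating over these $y$ and using \eqref{eq:gauss}, we obtain
\[
p_t(x)\,e^{\ip{\rho+\eta}{x^+}}\lesssim\int_Gp_{t+1}(ay)\,e^{\ip{\rho+\eta}{A(ay)}}\dd y=e^{(t+1)/t}\le e^2 .
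\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
Let $H=g^+$ and $H'=(y^{-1}g)^+$. By \eqref{eq:lip}, the segment $[H,H']\subset\ch$ has length at most $R$. For $\lambda\in\fa$, put $z_\lambda=\varphi_\lambda(g)/\varphi_0(g)$. Then $|z_\lambda|\le1$ and $\Psi_\lambda(H)=z_\lambda\Psi_0(H)$, so \eqref{eq:inv} gives
\[
e^{\ip{\rho}{H'}}D_t(g,y)=C_0\int_\fa\Big\{\big[\Psi_\lambda(H')-\Psi_\lambda(H)\big]-z_\lambda\big[\Psi_0(H')-\Psi_0(H)\big]\Big\}\,\frac{e^{-t|\lambda|^2}}{|\mathbf{c}(\lambda)|^{2}}\dd\lambda .
\]
Apply Lemma \ref{lem:grad} to both brackets, and then \eqref{eq:planch}. Since $1+|H|\le\sqrt t\,(1+|H|/\sqrt t)$ and $\nu=\ell+2q$, we get
\begin{equation}\label{eq:D1}
\begin{split}
e^{\ip{\rho}{H}}|D_t(g,y)|
&\lesssim t^{-\frac\nu2}(1+|H|)^{q-1}+t^{-\frac{\nu+1}2}(1+|H|)^{q}\\
&\lesssim t^{-\frac{\ell+q+1}2}\big(1+|H|/\sqrt t\,\big)^q .
\end{split}
\end{equation}
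Next, \eqref{eq:product} and \eqref{eq:kostant} give $\varphi_0(y^{-1}g)\le e^{\ip{\rho}{y^+}}\varphi_0(g)$. So Lemma \ref{lem:tail}, applied to each term of $D_t$, yields
\begin{equation}\label{eq:D2}
e^{\ip{\rho}{H}}|D_t(g,y)|\lesssim e^{-|H|/\sqrt t}.
\end{equation}
Let $\theta=2\varepsilon/(\ell+q+1)\in(0,1)$. Multiplying \eqref{eq:D1} to the power $1-\theta$ by \eqref{eq:D2} to the power $\theta$ proves the proposition, with $c=\theta/2$.
\end{proof}

\subsection{Heat asymptotics in \texorpdfstring{$L^1$ and $L^\infty$}{L1 and L-infinity}}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
By \eqref{eq:diff} and Proposition \ref{prop:D},
\[
|\wt v(t,g)-\wt M(g)\,\wt h_t(g)|\lesssim t^{-\frac{\ell+q+1}{2}+\varepsilon}\,w_t(g),
\qquad
w_t(g)=e^{-\ip{\rho}{A(g)+g^+}}\,e^{-c|g|/\sqrt t}.
\]
We have $w_t\le1$ by \eqref{eq:kostant}, which settles the case $p=\infty$. For $p=1$, replace $g$ by $kg$, average over $K$, and use \eqref{eq:polar} and \eqref{eq:HC}:
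\begin{align*}
\|w_t\|_{L^1(S)}
&=\int_Ge^{\ip{\rho}{A(g)}}\,e^{-\ip{\rho}{g^+}}\,e^{-c|g|/\sqrt t}\dd g
=\int_G\varphi_0(g)\,e^{-\ip{\rho}{g^+}}\,e^{-c|g|/\sqrt t}\dd g\\
&\lesssim\int_{\fa^+}(1+|H|)^q\,e^{-c|H|/\sqrt t}\dd H\lesssim t^{\frac{\ell+q}2}.
\end{align*}
The remaining cases follow from $\|w_t\|_{L^p}\le\|w_t\|_{L^1}^{1/p}\,\|w_t\|_{L^\infty}^{1/p'}$.
\end{proof}

\end{document}
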